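\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\E{\mathsf{E}}
\def\Ex{{\mathbb E}}
\def\B{{\mathcal B}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{A subquadratic bound on the number of unit-area triangles
spanned by convex grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $A,B\subset\R$ are convex sets with $n^{1/2}$ elements each,
then $A\times B$ spans $O(n^{2-c})$ unit-area triangles, for an absolute
constant $c>0$. The previous bound, due to Raz, Sharir and Shkredov, was
$O(n^{37/17}\log^{2/17}n)$. The result extends to sets of Szemer\'edi--Trotter
type. We also prove that an arbitrary grid $A\times B$ with $n$ points spans
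$O(n^2\log\min\{|A|,|B|\})$ unit-area triangles, a bound attained by the
construction of Erd\H{o}s and Purdy.
\end{abstract}

\section{Introduction}

In 1967 Oppenheim asked how many triangles of unit area can have their vertices
in a set of $n$ points in the plane. Erd\H{o}s and Purdy~\cite{EP71} obtained
$\Omega(n^2\log\log n)$ such triangles from a section of a lattice, and Raz and
Sharir~\cite{RS} proved the upper bound $O(n^{20/9})$.

Raz and Sharir also began the study of \emph{convex grids}. These are the
products $A\times B$ of two convex sets, where $\{x_1<\cdots<x_N\}\subset\R$ is
\emph{convex} if its gaps $x_{i+1}-x_i$ strictly increase with $i$. Their bound
for such grids was $O(n^{31/14})$. To our knowledge, the best bound to date is
the following.

\begin{theorem}[{\bf Raz, Sharir and Shkredov~\cite{RSS}}]\label{old}
If $A,B\subset\R$ are convex and $|A|=|B|=n^{1/2}$, then $A\times B$ spans
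$O(n^{37/17}\log^{2/17}n)$ unit-area triangles.
\end{theorem}

Our main result brings the exponent below $2$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, if $A,B\subset\R$ are convex and
$|A|=|B|=n^{1/2}$, then $A\times B$ spans $O(n^{2-c})$ unit-area triangles.
\end{theorem}

The proof uses compactness and gives no numerical value of $c$. Our second
result has a short proof and an explicit bound. It improves Theorem~\ref{old}
while discarding its hypotheses.

\begin{theorem}\label{all}
Let $A,B\subset\R$ be any finite sets with $2\le|A|\le|B|$, and put $n=|A||B|$.
Then $A\times B$ spans $O(n^2\log|A|)$ unit-area triangles.
\end{theorem}

We will use two standard tools.

\begin{theorem}[{\bf Szemer\'edi and Trotter~\cite{ST83}}]\label{ST}
In $\R^2$, any $m$ points and $l$ lines have $O(m^{2/3}l^{2/3}+m+l)$ incidences.
For $t\ge2$, there are $O(m^2/t^3+m/t)$ lines containing at least $t$ of the
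points.
\end{theorem}

\begin{theorem}[{\bf Matou\v{s}ek~\cite{Mat}}]\label{part}
Let $P\subset\R^2$ be finite, and let $2\le s<|P|$ be an integer. Then $P$ can be
partitioned into classes of size between $s$ and $2s$, so that every line meets
only $O((|P|/s)^{1/2})$ classes that it does not contain.
\end{theorem}

Theorem~\ref{ST} shows that an $N\times N$ grid spans $O(N^4)$ unit-area
triangles \emph{up to translation}. Most of our work goes into showing that this
application of the theorem is never tight, whatever the grid.

\begin{theorem}\label{core}
There is an absolute constant $\eta>0$ such that, for all $A,B\subset\R$ of size
at most $N$, the unit-area triangles spanned by $A\times B$ fall into
$O(N^{4-\eta})$ translation classes.
\end{theorem}

Convexity is needed only to control the sizes of the classes. For a finite set
$X\subset\R$, let $r_X(s)$ count the pairs $(x,x')\in X^2$ with $x-x'=s$, and put
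$\E_j(X):=\sum_s r_X(s)^j$. Following Shkredov (see~\cite{RSS}), $X$ is of
\emph{Szemer\'edi--Trotter type}, with exponent $2$ and constant $d(X)$, if for
all finite $Y\subset\R$ and $\tau\ge1$ at most $d(X)|X||Y|^2/\tau^3$ numbers have
$\tau$ or more representations as $x-y$ with $x\in X$, $y\in Y$. Such a set
satisfies $\E_3(X)=O(d(X)|X|^3\log|X|)$ \cite[Lemma 8]{RSS}, and convex sets are
of this type with $d(X)=O(1)$, by Schoen and Shkredov~\cite{SS11}. Thus
Theorem~\ref{main} follows, with a slightly smaller $c$, from the next statement.

\begin{theorem}\label{energy}
There is an absolute constant $c>0$ with the following property. If
$A,B\subset\R$ have size $n^{1/2}$ and $\E_3(A),\E_3(B)\le\Delta n^{3/2}$, then
$A\times B$ spans $O(\Delta^{4/3}n^{2-c})$ unit-area triangles. For sets of
Szemer\'edi--Trotter type one may take $\Delta=O(\max\{d(A),d(B)\}\log n)$.
\end{theorem}

\noindent{\bf Examples.}

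\noindent
(i) The square integer grid with $n$ points spans $\Omega(n^3)$ triangles with
only $O(n)$ distinct areas. A scaled copy therefore spans $\Omega(n^2)$ unit-area
triangles, so Theorem~\ref{main} does not extend to all grids.

\noindent
(ii) The example of Erd\H{o}s and Purdy is a grid with $|A|\approx\sqrt{\log n}$.
Theorem~\ref{all} is tight for grids of this shape.

\noindent
(iii) The set $A=\{-\log_2 i\mid 1\le i\le N\}$ is convex, with
$r_A(1)=\lfloor N/2\rfloor$ and $r_A(2)=\lfloor N/4\rfloor$. The triangles with
vertices $(a,b)$, $(a,b+2)$, $(a+1,b')$ show that $A\times A$ spans
$\Omega(n^{3/2})$ unit-area triangles, where $n=N^2$. We do not determine the
optimal exponent for convex grids, which now lies in $[3/2,2)$.

\medskip
To prove Theorem~\ref{core} we move a nearly extremal configuration into a number
field, examine it at all places on a common scale of heights, and reach a
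contradiction over the field of numbers of negligible height. This plan is
inspired by the recent work of OpenAI on unit and pinned
distances~\cite{OA1,OA2}, although no result of those papers is used. We work with
Hrushovski's coarse dimension~\cite{Hr}, as presented by Bays and
Breuillard~\cite{BB}, and we take limits of places in the manner of globally
valued fields~\cite{GVF}. The dense cells in the proof of Lemma~\ref{far} are a
familiar feature of extremal incidence configurations; see Katz and
Silier~\cite{KS}.

Section~\ref{sec:prop} sets up this framework and derives the properties that a
counterexample to Theorem~\ref{core} would have. Section~\ref{sec:core} refutes
its existence. Theorems~\ref{all} and~\ref{energy} are proved in
Section~\ref{sec:count}.

\section{Properties of nearly extremal configurations}\label{sec:prop}

After halving $B$, the positively oriented unit-area triangles become the
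solutions $(a,b)\in A^3\times B^3$ of
\begin{equation}\label{eq}
(a_2-a_1)(b_3-b_1)-(a_3-a_1)(b_2-b_1)=1.
\end{equation}
We say that $a$ \emph{represents} $u=(a_2-a_1,a_3-a_1)$, and that $b$ represents
$v=(b_2-b_1,b_3-b_1)$. Let $U$ and $V$ be the sets of vectors represented by $A^3$
and $B^3$. Equation~\eqref{eq} reads $u\wedge v:=u_1v_2-u_2v_1=1$, and we then call
$(u,v)$ an \emph{incident pair}. Let $I(P,Q)$ be the number of incident pairs in
$P\times Q$. Distinct nonzero vectors $v$ define distinct lines
$\{u\mid u\wedge v=1\}$, so
\begin{equation}\label{inc}
I(P,Q)=O\big(|P|^{2/3}|Q|^{2/3}+|P|+|Q|\big).
\end{equation}
Theorem~\ref{core} asserts that $I(U,V)=O(N^{4-\eta})$.

Assume, until the end of Section~\ref{sec:core}, that this is false. Then there
are examples with $N\to\infty$ and $I(U,V)\ge N^{4-o(1)}$. For fixed $N$, the
existence of sets with a given number of incident pairs is a first-order
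statement about the real field. By Tarski's theorem we may therefore take $A$ and
$B$ to consist of real algebraic numbers. In each example let $K$ be the number
field generated by $A$, $B$ and $\sqrt{-1}$.

\paragraph{Dimension.}
Take a nonprincipal ultrapower, indexed by the examples, of the structure
consisting of all sets of rank less than $\omega+\omega$ with the relation $\in$.
From now on $N,A,B,U,V,K$ denote the resulting internal objects. The symbols $O$
and $\asymp$ involve standard constants, $o(1)$ is an infinitesimal, and $\st$ is
the standard part.

A \emph{base} is a countable set $C$ of parameters containing $N,A,B,K$. We write
$Cy$ for $C\cup\{y\}$. Tuples $y,y'$ are \emph{conjugate}, written $y\equiv_Cy'$,
if they satisfy the same formulas over $C$. In that case, by
$\aleph_1$-saturation, for every countable sequence $z$ there is $z'$ with
$yz\equiv_Cy'z'$. For a nonempty hyperfinite set $X$ and a tuple $y$, put
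$$
\delta(X):=\st\frac{\log|X|}{\log N},\qquad
\delta(y/C):=\inf\{\delta(X)\mid y\in X,\ X\text{ is $C$-definable}\}.
$$
All dimensions below are finite. We use three facts.

\begin{itemize}
\item[(D1)] $\delta(yz/C)=\delta(y/Cz)+\delta(z/C)$.
\item[(D2)] A decreasing sequence of $C$-definable sets of dimension at least $s$
has a common element $y$ with $\delta(y/C)\ge s$. Hence, for any $y$ and any base
$C'\supset C$, there is $y'\equiv_Cy$ with $\delta(y'/C')=\delta(y/C)$. In
particular, $y$ has a conjugate different from itself if $\delta(y/C)>0$.
\item[(D3)] If $y\in X$, where $X$ is hyperfinite and both $X$ and
$\chi:X\to{}^*\R\cup\{\infty\}$ are $C$-definable, then
$\{y'\in X\mid\chi(y')\le\chi(y)\}$ has dimension at least $\delta(y/C)$.
\end{itemize}
For (D1) and (D2) see \cite{Hr} and \cite[Section 2.1]{BB}. For (D3), let $s$ be
rational. The elements $y\in X$ for which the set in question has size at most
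$N^s$ form a $C$-definable set. That set has size at most $N^s$, as one sees from
a member with the largest value of $\chi$.

A base $C'\supset C$ is a \emph{free} extension for $y$ if
$\delta(y/C')=\delta(y/C)$. By (D1), it is then free for every $Cy$-definable
tuple. Also by (D1), $Cz$ is free for $y$ if and only if $Cy$ is free for $z$.

By \eqref{inc}, every incident pair $x=(u,v)\in U\times V$ satisfies
\begin{equation}\label{dimST}
\delta(x/C)\le\max\Big\{\tfrac23\big(\delta(u/C)+\delta(v/C)\big),\
\delta(u/C),\ \delta(v/C)\Big\}\le4 .
\end{equation}
Call $x$ \emph{generic} over $C$ if $\delta(x/C)=4$. Such a pair exists by (D2),
and we fix one. Let $a\in A^3$ and $b\in B^3$ be the lexicographically first
triples representing $u$ and $v$. Then $a$ is $Cu$-definable and $b$ is
$Cv$-definable. Since $|U|,|V|\le N^3$, genericity, \eqref{dimST} and (D1) give
\begin{equation}\label{dims}
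\begin{gathered}
\delta(u/C)=\delta(v/C)=3,\qquad \delta(u/Cv)=\delta(v/Cu)=1,\\
\delta(a_i/Ca_ja_l)=\delta(b_i/Cb_jb_l)=1\quad\text{for }\{i,j,l\}=\{1,2,3\}.
\end{gathered}
\end{equation}
In particular, the entries of $a$ are distinct, and so are those of $b$. Up to a
sign, the roles of $u$ and $v$ are symmetric in all that follows.

\paragraph{Heights.}
For a place $w$ of $K$, let $|\cdot|_w$ extend the usual or a $p$-adic absolute
value of $\Q$, and put $d_w:=[K_w:\Q_w]/[K:\Q]$. The weights $d_w$ of the
archimedean places sum to $1$. The Weil height $h(z):=\sum_wd_w\log^+|z|_w$
satisfies
$$
h(1/z)=h(z)\ \ (z\ne0),\qquad h(zz')\le h(z)+h(z'),\qquad
h(z+z')\le h(z)+h(z')+\log2 .
$$
The height of a tuple will mean the largest height of its entries.

\begin{lemma}\label{scale}
After enlarging $C$ and applying $C$-definable real affine maps to $A$ and $B$,
we may assume that $x$ is still a generic incident pair, and that $C$ contains a
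hyperreal $W\ge1$ with
\begin{equation}\label{W}
h(a),h(b)=O(W),\qquad 1+h(u_2/u_1)+h(v_2/v_1)\asymp W .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
For a triple $y$ of distinct numbers, let $\chi(y)$ be $1$ plus the largest height
of the six ratios $(y_i-y_l)/(y_j-y_l)$. For other triples put $\chi(y)=\infty$.
The quantity $H:=\chi(a)+\chi(b)$ is invariant under affine maps, and
$H\asymp1+h(u_2/u_1)+h(v_2/v_1)$.

By \eqref{dims}, (D3) and (D2), there is $a_3'\in A$ with $\delta(a_3'/Cx)=1$ and
$\chi(a_1,a_2,a_3')\le\chi(a)$. The extension $Ca_3'$ is free for $x$, so we may add
$a_3'$ to $C$. In the same way we add an element $a_2'\in A$ with
$\chi(a_1,a_2',a_3')\le\chi(a_1,a_2,a_3')$. Apply the affine map taking
$(a_2',a_3')$ to $(0,1)$. The triples $(a_1,a_2',a_3')$, $(a_1,a_2,a_3')$ and $a$
show, in turn, that $a_1$, $a_2$ and $a_3$ now have height $O(H)$. Treat $B$
likewise. The incidence equation has become $u\wedge v=\gamma$, where $\gamma\neq0$
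is $C$-definable and necessarily has height $O(H)$. Dividing $B$ by $\gamma$
restores the equation and keeps $h(a),h(b)=O(H)$. Hence $H\asymp1+h(u)+h(v)$.

By (D3) over $Cv$, there is $u'\ne u$ with $u'\wedge v=1$ and $h(u')\le h(u)$. As
$v=(u'-u)/(u\wedge u')$, we get $h(v)=O(1+h(u))$. By symmetry,
$1+h(u)\asymp1+h(v)\asymp H$. The hyperinteger $j:=\lfloor\log_2(1+h(u))\rfloor$ is
thus $Cu$-definable and lies in a finite $Cv$-definable set. If $t=\delta(j/C)$,
then (D1) and \eqref{dimST} over $Cj$ give $4-t\le\frac43(3-t)$, so $t=0$. We may
therefore add $W:=2^j$ to $C$.
$\hfill\Box$

\medskip
All bases will now contain $W$. Let $F$ be the field $\{z\in K\mid h(z)=O(W)\}$,
and let $F_C$ be its countable subfield of $C$-definable elements. When $W$ is
infinite,
$$
k:=\{z\in K\mid h(z)=o(W)\}
$$
is also a subfield of $F$. Our goal is to show that $W$ is infinite and that
$u_2/u_1,v_2/v_1\in k$, contradicting \eqref{W}.

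\paragraph{Random places.}
If $W$ is infinite, a \emph{gauge} is any $g\in F\setminus k$. If $W$ is finite,
the only gauge is $g=2$. A gauge defines an internal probability measure $\pi_g$,
which gives the place $w$ the mass $d_w\log^+|g|_w/h(g)$. We use the same symbol
for an internal measure and for its Loeb measure, the countably additive
extension of its standard part. For $w$ with $|g|_w>1$ put
$$
|z|_{g,w}:=|z|_w^{1/\log_2|g|_w},\qquad \|z\|:=\st|z|_{g,w}.
$$
Thus $\|g\|=2$. For $z\in F^\times$ and $t>0$, Markov's inequality gives
\begin{equation}\label{markov}
\pi_g\big\{w\mid |z|_{g,w}\notin[2^{-t},2^t]\big\}\le\frac{2h(z)}{t\,h(g)} .
\end{equation}
So, on any countable subfield of $F$, the function $\|\cdot\|$ is a real-valued
absolute value for $\pi_g$-almost every $w$. We write $\dist$ for the associated
distance, and use the maximum norm on vectors. If $W$ is infinite, then
$\log|g|_w$ is infinite at almost every archimedean place, because the
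archimedean places with $\log|g|_w\le\sqrt W$ have mass $O(W^{-1/2})$. In that case
$\|\cdot\|$ is almost everywhere ultrametric.

We will need to \emph{change the gauge} when $W$ is infinite. Suppose that
$g'\in F$ satisfies $\|g'\|>1$ on a set $Z$ of positive $\pi_g$-measure. Up to a
null set, $Z$ is covered by the internal sets on which
$1/j\le\log|g'|_w/\log|g|_w\le j$, for $j=1,2,\dots$. Hence $g'$ is a gauge, every
$\pi_{g'}$-null subset of $Z$ is $\pi_g$-null, and almost everywhere on $Z$ the
absolute values defined by $g$ and $g'$ are positive powers of each other.

Let $\B_C$ be the $\sigma$-algebra generated by the $C$-definable sets of places.
Its members can be approximated in measure by $C$-definable sets. Call a base $C$
\emph{full} for $y$ if every extension $C'$ that is free for $y$ has the following
two properties.
\begin{itemize}
\item[(F1)] For every gauge $g\in F_{Cy}$ and every $f\in F_{Cy}$, we have
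$\dist(f,F_{C'}^\times)=\dist(f,F_C^\times)$, $\pi_g$-almost everywhere.
\item[(F2)] For every gauge $g\in F_C$ and every $S\in\B_{Cy}$, we have
$\Ex(1_S\mid\B_{C'})=\Ex(1_S\mid\B_C)$ with respect to $\pi_g$.
\end{itemize}
The case $f=0$ of (F1) says that, almost everywhere, if $\|\cdot\|$ is trivial on
$F_C$ then it is trivial on $F_{C'}$.

\begin{lemma}\label{full}
Every base has an extension that is free for $y$ and full for $y$. If $C$ is full
for $y$, then it is full for every conjugate of $y$ and for every $Cy$-definable
tuple.
\end{lemma}

\noindent{\bf Proof.}
It suffices to consider definable $S$ in (F2). To an instance of (F1) or (F2)
attach, respectively, the number
$$
\int\frac{d\pi_g}{1+\dist(f,F_{C'}^\times)}\qquad\text{or}\qquad
\int\Ex(1_S\mid\B_{C'})^2\,d\pi_g .
$$
It lies in $[0,1]$ and is nondecreasing in $C'$, and the instance holds exactly
when its values at $C$ and $C'$ agree. Construct a chain
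$C_0\subset C_1\subset\cdots$ of free extensions for $y$. At step $i$, take an
instance defined at an earlier stage, and choose $C_i$ so that its number is
within $1/i$ of the supremum over the free extensions of $C_{i-1}$. Only countably
many instances arise, so we can treat each of them infinitely often. The union of
the chain is free for $y$, since a formula has finitely many parameters. Any free
extension of the union is a free extension of every $C_i$, and so cannot increase
any of the numbers. Thus the union is full.

Dimensions and the above integrals are preserved under conjugation of all the
data. By saturation, fullness therefore passes to conjugates. Finally, let $z$ be
$Cy$-definable and let $C'$ be free for $z$. Choose $y'\equiv_{Cz}y$ with
$\delta(y'/C'z)=\delta(y/Cz)$. Then $C'$ is free for $y'$ by (D1), $C$ is full for
$y'$, and $z$ is $Cy'$-definable. This gives (F1) and (F2) for $z$.
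$\hfill\Box$

\medskip
From now on \emph{$C$ is full for the generic pair $x$}. The next lemma says that
a feature shared by $u$ and $v$ is also shared by a point independent of both. Its
proof is a form of dependent random choice.

\begin{lemma}\label{mix}
Let $(\Theta,\mu)$ be a $C$-definable internal measure space. Let $S(u')$, for
$u'\in U$, and $T(v')$, for $v'\in V$, be $C$-definable families of measurable
sets of measure at most $1$. Let $R$ belong to the $\sigma$-algebra generated by
the $Cx$-definable measurable subsets of $S(u)\cap T(v)$. For every real
$0<\kappa<\mu(R)^4$ there is $u'\in U$ such that $Cu'$ is free for $x$ and
$\mu(R\cap S(u'))\ge\kappa$.
\end{lemma}

\noindent{\bf Proof.}
By approximating $R$ and increasing $\kappa$ slightly, we may assume that $\kappa$
is rational and that $R=R(x)$ is a value of a $C$-definable family of measurable
sets. Fix a rational $\lambda$ with $\kappa^{1/4}<\lambda<\mu(R)$, and put
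$$
Y(x'):=\{u''\in U\mid\mu(R(x')\cap S(u''))\ge\kappa\}.
$$
If $Y(x)$ has dimension $3$, then any $u'\in Y(x)$ with $\delta(u'/Cx)=3$ is as
required. Otherwise $|Y(x)|\le N^{3-\eps}$ for some rational $0<\eps<1$. Let $D$ be
the set of incident pairs $x'=(u',v')\in U\times V$ with
$$
R(x')\subset S(u')\cap T(v'),\qquad \mu(R(x'))\ge\lambda,\qquad
|Y(x')|\le N^{3-\eps}.
$$
It is $C$-definable and contains $x$, so $|D|=N^{4+o(1)}$.

Let $m\asymp\log N$ be the largest hyperinteger with $\kappa^m\ge N^{-\eps}$. For
$\theta\in\Theta^m$, let $\sigma(\theta)$, $\tau(\theta)$ and $e(\theta)$ count,
respectively, the $u'\in U$ with $\theta\in S(u')^m$, the $v'\in V$ with
$\theta\in T(v')^m$, and the $x'\in D$ with $\theta\in R(x')^m$. With respect to the
internal product measure we have $\int\sigma\le N^3$, $\int\tau\le N^3$,
$\int e\ge\lambda^m|D|$, and
$$
\int e\sigma=\sum_{x'\in D}\sum_{u''\in U}\mu(R(x')\cap S(u''))^m
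\le|D|(N^3\kappa^m+N^{3-\eps})\le2|D|N^3\kappa^m .
$$
By \eqref{inc}, at each $\theta$ either $e=O(\sigma+\tau)$ or
$e^3=O(\sigma^2\tau^2)$. Hence
$$
e=O\big((e\sigma)^{1/4}\sigma^{1/4}\tau^{1/2}+\sigma+\tau\big),
$$
and H\"older's inequality yields
$\lambda^m|D|=O(|D|^{1/4}\kappa^{m/4}N^3+N^3)$. Since $\kappa^{m/4}\ge N^{-1}$, it
follows that $(\lambda/\kappa^{1/4})^m\le N^{o(1)}$. This contradicts
$m\asymp\log N$.
$\hfill\Box$

\medskip
When applying the lemma we describe only $S(u)$ and $T(v)$. The other members of
the families are given by the same formulas, and are replaced by $\emptyset$ if
they are undefined or have measure greater than $1$. If $S(u)$ is built from an
element $f(u)\in F_{Cu}$, we also fix an integer $L$ with $h(f(u))\le LW$, and put
$S(u')=\emptyset$ unless $h(f(u'))\le LW$. Then $f(u')\in F_{Cu'}$ whenever
$S(u')\ne\emptyset$.

\begin{lemma}\label{far}
For every gauge $g\in F_C$ we have $\dist(u,F_C^2)>0$ and $\dist(v,F_C^2)>0$,
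$\pi_g$-almost everywhere. Consequently $W$ is infinite.
\end{lemma}

\noindent{\bf Proof.}
The second assertion follows from the first. Indeed, $\pi_2$ is supported on the
archimedean places, where $\Q(\sqrt{-1})\subset F_C$ is dense, so for finite $W$ the
distances vanish almost everywhere.

Suppose that $\dist(u,F_C^2)=0$ on a set of measure greater than a rational
$\alpha>0$. Fix an integer $L$ with $h(u),h(v)\le LW$, and a small rational
$\eps>0$. There is a finite list $E$ of points of $F_C^2$ such that
$\min_{e\in E}|u-e|_{g,w}<\eps$ on a set of measure greater than $\alpha$. For
$u'\in U$, let $S_e(u')$ be the set of places at which $e$ is the first member of
$E$ with $|u'-e|_{g,w}<\eps$. Let $D$ be the set of incident pairs
$(u',v')\in U\times V$ with
$$
h(u'),h(v')\le LW,\qquad\sum_{e\in E}\pi_g(S_e(u'))>\alpha .
$$
Again $D$ is $C$-definable and contains $x$, so $|D|=N^{4+o(1)}$.

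Fix a standard integer $m\ge2$. We first find $m$ collinear points that are
pairwise independent. Partition $U$ by Theorem~\ref{part}, with a parameter $s$.
Discard a pair $(u',v')\in D$ if $v'$ forms fewer than $m$ pairs of $D$ with the
class of $u'$. A class is contained in at most one line, so we discard
$O(mN^3(N^3/s)^{1/2}+N^3)$ pairs. For a suitable $s=N^{1+o(1)}$ this is at most
$|D|/2$. Some class $P$, of size $N^{1+o(1)}$, then retains at least $N^{2-o(1)}$
pairs. Let $t_{v'}$ be the number of these that involve $v'$. Each nonzero
$t_{v'}$ is at least $m$, and two points determine a line, so
$\sum t_{v'}^2\le2|P|^2$. By the Cauchy--Schwarz inequality, $t_{v'}\ge m$ for at
least $N^{2-o(1)}$ vectors $v'$.

Let $C'$ be $C$ with the single parameter $P$ added. By (D2) there are $v^0\in V$
with $\delta(v^0/C')\ge2$ and distinct $u^1,\dots,u^m\in P$ with $(u^i,v^0)\in D$.
Any two of the $u^i$ determine $v^0$, and $\delta(P)=1$. Therefore
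\begin{equation}\label{pairs}
\delta(u^i/C'u^j)=\delta(u^i/C')=1\qquad(i\ne j).
\end{equation}
By Lemma~\ref{full} we can make $C'$ full for $y=(v^0,u^1,\dots,u^m)$, and hence
for each $u^i$, without changing these dimensions.

Fix $e\in E$. By \eqref{pairs} and (F2), the functions
$1_{S_e(u^i)}-\Ex(1_{S_e(u^i)}\mid\B_{C'})$, for $1\le i\le m$, are pairwise
orthogonal. So $\varphi_e:=\frac1m\sum_i1_{S_e(u^i)}$ lies within $m^{-1/2}$ of
$\Ex(\varphi_e\mid\B_{C'})$ in $L^2(\pi_g)$. Take $\tilde y\equiv_{C'}y$ with
$\tilde v^0\ne v^0$, and define $\tilde\varphi_e$ from $\tilde y$ in the same way.
The functions $\varphi_e$ and $\tilde\varphi_e$ have equal integrals over every
$C'$-definable set, hence equal conditional expectations. Their $L^2$-distance is
thus at most $2m^{-1/2}$. Putting
$G_i:=\bigcup_{e,j}\big(S_e(u^i)\cap S_e(\tilde u^j)\big)$, we obtain
\begin{equation}\label{G}
\frac1m\sum_i\pi_g(G_i)=\sum_{e\in E}\int_{\tilde\varphi_e>0}\varphi_e\,d\pi_g
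\ge\alpha-2|E|m^{-1/2}.
\end{equation}

On the other hand, $z_i:=u^i\wedge\tilde v^0-1$ is nonzero for all but at most one
$i$, since the lines of $v^0$ and $\tilde v^0$ are distinct. As
$z_i=(u^i-\tilde u^j)\wedge\tilde v^0$ for every $j$, we have
$\|z_i\|\le4\eps\|\tilde v^0\|$ almost everywhere on $G_i$. There either
$\|z_i\|\le4\eps^{1/2}$ or $\|\tilde v^0\|\ge\eps^{-1/2}$. By \eqref{markov},
$\pi_g(G_i)=O(1/\log(1/\eps))$ whenever $z_i\ne0$, with a constant depending only
on $L$ and $g$. Together with \eqref{G} this gives
$$
\alpha\le2|E|m^{-1/2}+m^{-1}+O(1/\log(1/\eps)).
$$
Choosing first $\eps$ small and then $m$ large yields a contradiction. The
argument for $v$ is symmetric.
$\hfill\Box$

\section{Proof of Theorem~\ref{core}}\label{sec:core}

We keep the notation of Section~\ref{sec:prop}. Since $W$ is infinite, our
absolute values are almost everywhere ultrametric. We will show that
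$\tilde u\wedge v\in k$ for every conjugate $\tilde u$ of $u$, by treating
separately the places that are trivial on $F_C$ and those that are not.

\paragraph{Places trivial on the base.}
Here we use the product structure of the grid.

\begin{lemma}\label{poles}
Let $f\notin k$ be an entry of $a$ or $b$. Then $\|\cdot\|$ is nontrivial on $F_C$,
$\pi_f$-almost everywhere.
\end{lemma}

\noindent{\bf Proof.}
By the symmetries of \eqref{eq} we may take $f=a_1$. Suppose that the set $Z$ on
which $\|\cdot\|$ is trivial on $F_C$ has positive $\pi_{a_1}$-measure. The base $C$
is full for $a_1$, and $Ca_2a_3$ is free for $a_1$ by \eqref{dims}. So (F1) gives
$\|a_2\|,\|a_3\|\le1$ almost everywhere on $Z$. Now \eqref{eq} can be written as
$$
a_1=\frac{1-a_2v_2+a_3v_1}{v_1-v_2},
$$
and $\|a_1\|=2$. Hence for one of the three elements
$\beta\in\{1,v_1,v_2\}/(v_1-v_2)$, the set $Z':=\{w\in Z\mid\|\beta\|\ge2\}$ has
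positive measure.

Let $\Theta$ consist of the pairs $(w,t)$ with $t>0$, and give it the measure
$d_w\,dt/(LW)$, for a large integer $L$. Put
$$
S(u):=\{(w,t)\mid t<\log|a_1|_w\},\qquad T(v):=\{(w,t)\mid t<\log|\beta^2|_w\}.
$$
The measure on $S(u)$ projects to a positive multiple of $\pi_{a_1}$. So the part
$R$ of $S(u)$ lying over $Z'$ has positive measure, and it is contained in $T(v)$.
Lemma~\ref{mix} gives an extension $Cu'$, free for $x$, with
$\mu(R\cap S(u'))>0$. The element $a_1'\in F_{Cu'}$ defining $S(u')$ then satisfies
$\|a_1'\|>1$ on a subset of $Z$ of positive measure. This contradicts (F1).
$\hfill\Box$

\paragraph{Places nontrivial on the base.}
Fix a gauge $g\in F_C$. We first show that a function of $u$ can be close to a
function of $v$ only if both are close to a constant.

\begin{lemma}\label{close}
If $f\in F_{Cu}$ and $f'\in F_{Cv}$, then $\dist(f,F_C)\le\|f-f'\|$,
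$\pi_g$-almost everywhere.
\end{lemma}

\noindent{\bf Proof.}
Otherwise, for some rational $r>0$, the set $Z$ on which
$\|f-f'\|<r<\dist(f,F_C)$ has positive measure. Let $\Theta$ consist of the pairs
$(w,z)$ with $|g|_w>1$ and $z\in K_w$. Give $w$ the measure $\pi_g$, and give $K_w$
the Haar measure for which $\{z\mid|z|_{g,w}\le r\}$ has measure $1$. Put
$$
S(u):=\{(w,z)\mid|z-f|_{g,w}\le r\},\qquad
T(v):=\{(w,z)\mid|z-f'|_{g,w}\le r\}.
$$
Over a nonarchimedean $w\in Z$ the two discs coincide. Over almost every
archimedean $w\in Z$, the distance between their centers is an infinitesimal
fraction of their radius. So the part $R$ of $S(u)\cap T(v)$ lying over $Z$ has
measure $\pi_g(Z)>0$.

Lemma~\ref{mix} gives an extension $Cu'$, free for $x$, and an element
$f''\in F_{Cu'}$ whose disc meets that of $f$ over a subset of $Z$ of positive
measure. Almost everywhere on that subset, $\|f-f''\|\le r<\dist(f,F_C)$. This
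contradicts (F1), in which the omission of $0$ is immaterial because
$\|g^{-j}\|\to0$.
$\hfill\Box$

\begin{lemma}\label{bounded}
If $\tilde u\equiv_Cu$, then $\|\tilde u\wedge v\|\le1$, $\pi_g$-almost everywhere.
\end{lemma}

\noindent{\bf Proof.}
Put $p:=(u_1,u_2,1)$ and $q:=(v_2,-v_1,-1)$, so that $p\cdot q=0$ for the standard
bilinear product. For nonzero $\phi\in F_C^3$ we have $\phi\cdot p\ne0$. Otherwise
$u$ would lie on a $C$-definable line. That line differs from the line of $v$, as
$\delta(v/C)>0$, so $u$ would be $Cv$-definable, contrary to \eqref{dims}.
Similarly, $\psi\cdot q\ne0$ for nonzero $\psi\in F_C^3$.

Consider a place at which the conclusions of Lemmas~\ref{far} and~\ref{close} all
hold; by countability, almost every place is of this kind. Define
$$
Q:=\inf\max_{1\le i\le3}\|\phi_i\cdot p\|\,\|\psi_i\cdot q\|,\qquad
\Sigma(\phi):=\sup_{0\ne\psi\in F_C^3}\frac{\|\phi\cdot\psi\|}{\|\psi\cdot q\|},
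$$
where the infimum is over all pairs of dual bases $(\phi_i)$, $(\psi_i)$ of
$F_C^3$. We claim that
\begin{equation}\label{dual}
0<Q\le1,\qquad\|\phi\cdot p\|=Q\,\Sigma(\phi)\quad\text{for all }\phi\in F_C^3 .
\end{equation}

Let $\phi\cdot\psi=1$. Extend $\phi_3=\phi$ and $\psi_3=\psi$ to dual bases, and
write $p_i=\phi_i\cdot p$ and $q_i=\psi_i\cdot q$. Then $\sum p_iq_i=0$, that is,
$$
\frac{p_1}{p_2}+\frac{q_2}{q_1}=-\frac{p_3q_3}{p_2q_1}.
$$
By Lemma~\ref{close}, for any $\eps>0$ there is $t\in F_C$ with
$\|(p_1-tp_2)q_1\|\le(1+\eps)\|p_3q_3\|$. Replace $\phi_1$ by $\phi_1-t\phi_2$ and
$\psi_2$ by $\psi_2+t\psi_1$. The bases remain dual, and the first product
$p_1q_1$ now has absolute value at most $(1+\eps)\|p_3q_3\|$. So does the second,
because the three products sum to zero. Hence
$Q\le\|\phi\cdot p\|\,\|\psi\cdot q\|$. Taking $\phi=\psi=(0,0,1)$ gives $Q\le1$,
and rescaling gives
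\begin{equation}\label{low}
Q\,\|\phi\cdot\psi\|\le\|\phi\cdot p\|\,\|\psi\cdot q\|\qquad
\text{for all }\phi,\psi\in F_C^3 .
\end{equation}

For the other direction, let $\Lambda$ be the closure of $F_C$ in the completion
of $F_{Cx}$. If $\phi\in\Lambda^3$ and $\Sigma(\phi)<\infty$, then the expansion
$\phi\cdot p=\sum_i(\phi\cdot\psi_i)(\phi_i\cdot p)$ in dual bases gives
\begin{equation}\label{up}
\|\phi\cdot p\|\le Q\,\Sigma(\phi).
\end{equation}
Let $J_p$ and $J_q$ be the kernels of $\phi\mapsto\phi\cdot p$ and
$\psi\mapsto\psi\cdot q$ on $\Lambda^3$. By Lemma~\ref{far}, each has dimension at
most $1$ over $\Lambda$. So we can choose $\phi\in J_q^\perp\setminus J_p$. The
functional $\psi\mapsto\phi\cdot\psi$ is defined on $\Lambda^3/J_q$, which is normed
by $\|\psi\cdot q\|$. Every linear functional on a finite-dimensional normed space
over a complete field is bounded, so $\Sigma(\phi)<\infty$. Now \eqref{up} forces
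$Q>0$, and \eqref{dual} follows from \eqref{low} and \eqref{up}.

Next we let the place vary. For $\phi\in F_C^3$, the function $\Sigma(\phi)$ is
$\B_{Cv}$-measurable. By \eqref{dual},
$\|\phi\cdot p\|=\Sigma(\phi)/\Sigma((0,0,1))$ almost everywhere. Therefore, for
rational $t$, the set $Z:=\{w\mid\|\phi\cdot p\|<t\}$ belongs to $\B_{Cu}$ and, up
to a null set, to $\B_{Cv}$.

We show that $Z$ belongs to $\B_C$ up to a null set. Assume that
$\zeta:=\pi_g(Z)>0$, and let $\eps>0$ be small. Approximate $Z$ within $\eps$ by a
$Cu$-definable set $S(u)$ and by a $Cv$-definable set $T(v)$. Apply
Lemma~\ref{mix} with $R=S(u)\cap T(v)$ and $\mu=\pi_g/\zeta'$, for a rational
$\zeta'\in(\zeta+\eps,\zeta+2\eps)$. Since $\mu(R)=1-O(\eps)$, we obtain an
extension $Cu'$, free for $x$, with $\mu(R\cap S(u'))=1-O(\eps)$. As
$\mu(S(u'))\le1$, this gives $\pi_g(Z\,\triangle\,S(u'))=O(\eps)$, with constants
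depending only on $\zeta$. So $1_Z$ is within $O(\eps^{1/2})$ of
$\Ex(1_Z\mid\B_{Cu'})$ in $L^2$, and by (F2) the latter equals $\Ex(1_Z\mid\B_C)$.
Letting $\eps\to0$ proves the assertion.

For a $C$-definable set $Z_0$, the number $\pi_g(Z\,\triangle\,Z_0)$ does not change
when $u$ is replaced by $\tilde u$ in the definition of $Z$. It can be made
arbitrarily small, so this replacement changes $Z$ only by a null set. Hence,
with $\tilde p:=(\tilde u_1,\tilde u_2,1)$, almost everywhere we have
$\|\phi\cdot\tilde p\|=\|\phi\cdot p\|$ for all $\phi\in F_C^3$. Expanding
$\tilde p\cdot q$ in dual bases now gives
$$
\|\tilde u\wedge v-1\|=\|\tilde p\cdot q\|\le Q\le1 ,
$$
and the lemma follows.
$\hfill\Box$

\paragraph{The contradiction.}
Let $\tilde u\equiv_Cu$, and let $\tilde a\equiv_Ca$ be the corresponding triple.
Suppose that $z:=\tilde u\wedge v$ is not in $k$, so that $z$ is a gauge. At
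$\pi_z$-almost every place we have $\|z\|=2$, and hence $\|f\|>1$ for some entry
$f$ of $\tilde a$ or $b$. The conclusion of Lemma~\ref{poles} is preserved under
conjugation, so it applies to all these entries. Changing the gauge to $f$, we
find that at $\pi_z$-almost every place some $g\in F_C$ has $\|g\|>1$. There are
countably many choices of $g$. Changing the gauge to each of them and applying
Lemma~\ref{bounded}, we get $\|z\|\le1$ at $\pi_z$-almost every place, which is
absurd. Thus
\begin{equation}\label{rigid}
\tilde u\wedge v\in k\qquad\text{for all }\tilde u\equiv_Cu .
\end{equation}

By \eqref{dims} there is $v'\equiv_{Cu}v$ with $v'\ne v$. Then \eqref{rigid} also
holds for $v'$. The vectors $v$ and $v'$ are not parallel, because
$u\wedge v=u\wedge v'=1$. Hence
$$
\Gamma:=\{y\in F^2\mid y\wedge v\in k,\ y\wedge v'\in k\}
$$
is a two-dimensional vector space over $k$ that contains all conjugates of $u$.

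By \eqref{dims} again, for each $i$ the triple $a$ has a conjugate that differs
from it only in the $i$-th entry. Subtracting $u$ from the vectors that these
conjugates represent, we find in $\Gamma$ three vectors $(r,r)$, $(s,0)$ and
$(0,t)$, with $r,s,t\ne0$. The last two form a $k$-basis of $\Gamma$. So $r/s$,
$r/t$, $u_1/s$ and $u_2/t$ lie in $k$, and therefore $u_2/u_1\in k$. By symmetry
$v_2/v_1\in k$. Since $W$ is infinite, this contradicts \eqref{W}, and
Theorem~\ref{core} is proved.
$\hfill\Box$

\section{Proofs of Theorems~\ref{all} and~\ref{energy}}\label{sec:count}

We return to finite sets. In both cases it suffices to count the solutions
of~\eqref{eq}.

\medskip
\noindent{\bf Proof of Theorem~\ref{all}.}
If the second product in \eqref{eq} vanishes, then $a_1,a_2,b_1$ determine $b_3$,
and there are at most $|A|+|B|$ choices of $(a_3,b_2)$. This gives at most $2n^2$
solutions, and the same holds if the first product vanishes.

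For $p=(a_1,b_1)\in A\times B$, let $\nu_p(z)$ count the points
$(\alpha,\beta)\in A\times B$ with $(\alpha-a_1)(\beta-b_1)=z$. Once $p$ is fixed,
the two products in \eqref{eq} involve disjoint pairs of variables. By the
Cauchy--Schwarz inequality, the number of remaining solutions is
$$
\sum_p\sum_{z\ne0,-1}\nu_p(z+1)\nu_p(z)\le\sum_p\sum_{z\ne0}\nu_p(z)^2 .
$$
The right-hand side counts the solutions of
$(a_2-a_1)(b_3-b_1)=(a_3-a_1)(b_2-b_1)\ne0$. Each is a triple of grid points that
spans a line parallel to neither axis. We bound these collinear triples in the
usual way (see Elekes and Ruzsa~\cite{ER}). Such a line contains at most $|A|$
grid points. Summing the second bound of Theorem~\ref{ST} over the powers of two
$t\in[2,|A|]$, we get
$$
\sum_t t^3\cdot O\Big(\frac{n^2}{t^3}+\frac nt\Big)
=O(n^2\log|A|+n|A|^2)=O(n^2\log|A|)
$$
triples, as required.
$\hfill\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{energy}.}
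Put $N=n^{1/2}$ and note that $\Delta\ge1$. We may assume that $\eta\le1$ in
Theorem~\ref{core}. Let $\rho_A(u)$ be the number of triples in $A^3$ representing
$u$. Then
\begin{equation}\label{mom}
\sum_u\rho_A(u)=N^3,\qquad\sum_u\rho_A(u)^2=\E_3(A)\le\Delta N^3,\qquad
\E_2(A)\le\Delta^{1/2}N^{5/2}.
\end{equation}
The second sum counts the pairs of triples that are translates of each other, and
the last bound follows from $\E_2(A)^2\le N^2\E_3(A)$. The same holds for $B$.

As in \cite{RS,RSS}, we sort the solutions by multiplicity. Call a solution
\emph{poor} if $\max\{\rho_A(u),\rho_B(v)\}\le N^{\eta/3}$, \emph{rich} if this
maximum is at least $N^{7/8}$, and \emph{intermediate} otherwise.

\paragraph{Poor triangles.}
By Theorem~\ref{core} there are at most $N^{2\eta/3}I(U,V)=O(N^{4-\eta/3})$ poor
solutions.

\paragraph{Intermediate triangles.}
For powers of two $s$ and $t$, put $U_s:=\{u\mid s\le\rho_A(u)<2s\}$ and
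$V_t:=\{v\mid t\le\rho_B(v)<2t\}$. By \eqref{mom},
$|U_s|\le\min\{N^3/s,\Delta N^3/s^2\}$, and similarly for $V_t$. By \eqref{inc}, the
number of solutions with $(u,v)\in U_s\times V_t$ is at most
$$
4st\,I(U_s,V_t)=O\big(\Delta^{4/3}N^4(st)^{-1/3}+(s+t)N^3\big).
$$
Only the pairs with $s,t\le N^{7/8}$ and $st\ge N^{\eta/3}/2$ are needed. So there
are $O(\Delta^{4/3}N^{4-\eta/9}\log^2N)$ intermediate solutions.

\paragraph{Rich triangles.}
By symmetry we may assume that $\rho_B(v)\ge N^{7/8}$. Suppose first that two
entries of $b$ coincide, say $b_1=b_2$. Then $a_3$ is arbitrary and
$(a_2-a_1)(b_3-b_1)=1$. The number of these solutions is at most
$$
N\sum_{z\ne0}r_A(z)r_B(1/z)\le N\big(\E_2(A)\E_2(B)\big)^{1/2}
\le\Delta^{1/2}N^{7/2}.
$$
If the entries of $b$ are distinct, then for fixed $b$ equation \eqref{eq} has the
form $\gamma_1a_1+\gamma_2a_2+\gamma_3a_3=1$, with nonzero coefficients. Two
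applications of the Cauchy--Schwarz inequality bound the number of its solutions
by
$$
N^{1/2}\Big(\sum_zr_A(z/\gamma_1)r_A(z/\gamma_2)\Big)^{1/2}
\le N^{1/2}\E_2(A)^{1/2}\le\Delta^{1/4}N^{7/4}.
$$
By \eqref{mom}, at most $\Delta N^{17/8}$ triples $b$ have $\rho_B(v)\ge N^{7/8}$.
So there are $O(\Delta^{5/4}N^{31/8})$ rich solutions.

\medskip
Adding the three bounds gives $O(\Delta^{4/3}N^{4-\eta/9}\log^2N)$ solutions. This
proves Theorem~\ref{energy}, and with it Theorem~\ref{main}, for any fixed
$0<c<\eta/18$.
$\hfill\Box$

\end{document}
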